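# Countable models of arithmetic on the rationals: a short proof without induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enayat, Hamkins and Wcisło proved that every countable model of $\mathrm I\Delta_0$, and its ring of integers, can be presented on $\mathbb Q$ with continuous addition and multiplication. We prove both statements by one short argument: order the elements lexicographically by their remainders. The proof uses no induction axiom, no coding inside the model, no metric and no topological characterization of $\mathbb Q$. Its only outside ingredient is Cantor's theorem on countable dense orders, whose proof we include.

## 1. The theorem and earlier proofs

A structure $(X,+,\cdot)$ has a *continuous presentation* on a space $Y$ if it is isomorphic to some $(Y,\oplus,\otimes)$ in which $\oplus,\otimes\colon Y^2\to Y$ are continuous.

A model $M$ of $\mathrm{PA}^-$ is the nonnegative part of a discretely ordered commutative ring $\mathbb Z^M$. Here *discretely ordered* means that no element lies strictly between $0$ and $1$. The theory $\mathrm I\Delta_0$ is $\mathrm{PA}^-$ together with induction for bounded formulas.

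**Theorem.** *Let $M$ be a countable model of $\mathrm{PA}^-$. Then*

*(a) $M$ has a continuous presentation on $\mathbb Q$;*

*(b) $\mathbb Z^M$ has a continuous presentation on $\mathbb Q$.*

For models of $\mathrm I\Delta_0$, this is the main theorem of Enayat, Hamkins and Wcisło [EHW].

**Earlier proofs.** In [EHW], $\mathbb N$ is given the topology of final binary digits, that is, the 2-adic topology. It is identified with $\mathbb Q$ by Sierpiński's theorem [S] that every nonempty countable metrizable space without isolated points is homeomorphic to $\mathbb Q$. (See [Ci, D] for short proofs of that theorem.) Nonstandard models are handled by developing binary notation inside $\mathrm I\Delta_0$, using the $\Delta_0$ definition of the graph of exponentiation. The authors also give an argument through a "final-digits order" and Cantor's theorem, with a separate signed construction for (b). These two constructions need correction, as explained in Section 3.

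A second route, at least to (b), comes from ring theory. Furstenberg's topology of arithmetic progressions [F] is a metrizable ring topology on $\mathbb Z$; see [B, LM]. Its analogue on any countable domain that is not a field is homeomorphic to $\mathbb Q$, by metrization and Sierpiński's theorem; see [CLP, §3.3]. On this route the continuity of the operations is immediate, and the work of reaching $\mathbb Q$ lies in the quoted theorems.

**What is new.** We write down a dense order that induces the topology of arithmetic progressions. Its verification comes down to one inequality, labelled $(*)$ below.

- Compared with [EHW], nothing is formalized inside the model. One argument covers (a) and (b), for standard and nonstandard models alike.
- Compared with both routes, metrization and Sierpiński's theorem are neither quoted nor reproved.
- The hypothesis $\mathrm I\Delta_0$ drops to $\mathrm{PA}^-$ at no cost. This strengthening could also be extracted from the ring-theoretic route; our main contribution is the proof.

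The plan of finishing with Cantor's theorem comes from [EHW]. Ordering a space through nested partitions is a classical device; compare Herrlich [H].

## 2. The proof

Put $R=\mathbb Z^M$, and let $X$ be either $M$ or $R$. Congruences are taken in $R$. The indices $k,n$ are ordinary natural numbers.

### The order

List the positive elements of $R$ as $a_1,a_2,\dots$, and for $n\ge1$ put
$$q_n=3^n a_1\cdots a_n,\qquad S_n=\{x\in R: 2|x|<q_n\}.$$
Then $q_n$ divides $q_{n+1}$, we have $3q_n\le q_{n+1}$, and each $x\in R$ lies in $S_n$ for all large $n$.

Two elements of $S_n$ differ by less than $q_n$. By discreteness, a nonzero multiple of $q_n$ has absolute value at least $q_n$. So the elements of $S_n$ are pairwise incongruent modulo $q_n$. Extend $S_n$ in any way to a complete system of residues modulo $q_n$, and let $r_n(x)$ be the residue of $x$ in this system.

The sequence $r_1(x),r_2(x),\dots$ is eventually equal to $x$, so distinct elements have distinct sequences. We may therefore order $X$ lexicographically:
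$$x\prec y\iff r_k(x)<r_k(y)\ \text{ for the least $k$ with } r_k(x)\ne r_k(y).$$

### Residue classes in this order

For $x\in X$ let
$$B_n(x)=\{y\in X: y\equiv x \pmod{q_n}\}.$$
Since $q_1\mid q_2\mid\cdots$, this is the set of $y\in X$ whose first $n$ residues agree with those of $x$. Hence:

**(1)** *The sets $B_n(x)$ are $\prec$-convex, decrease with $n$, and have intersection $\{x\}$.*

For convexity, note that a point outside $B_n(x)$ first differs from all members of $B_n(x)$ at the same place. It therefore lies on the same side of all of them.

**(2)** *Each $B_n(x)$ contains points $u,v$ with $u\prec x\prec v$.*

To prove this, increase $n$ until $x\in S_n$, and take
$$u=x-q_n+q_{n+1},\qquad v=x+q_n+q_{n+1}.$$
We have
$$2\,|x\pm q_n|<3q_n\le q_{n+1}.\tag{$*$}$$
So $u$ and $v$ are positive. They thus lie in $X$, and hence in $B_n(x)$. Also by $(*)$, the elements $x-q_n$, $x$ and $x+q_n$ lie in $S_{n+1}$. Thus $u,x,v$ share their first $n$ residues, and their next residues are
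$$x-q_n<x<x+q_n.$$
This proves (2).

### Conclusion

*The order is dense and has no endpoints.* There are no endpoints by (2). If $x\prec y$, use (1) to choose $B_n(x)$ omitting $y$. The point $v$ given by (2) satisfies $x\prec v\prec y$, by convexity.

*The sets $B_n(x)$ form a neighbourhood base at $x$ in the order topology.* By (1) and (2), each contains an open interval $(u,v)$ around $x$. Conversely, if $y\prec x\prec z$, then some $B_n(x)$ omits both $y$ and $z$. By convexity it lies inside $(y,z)$.

*The operations are continuous in the order topology.* Congruences can be added and multiplied, so
$$B_n(x)+B_n(y)\subseteq B_n(x+y),\qquad B_n(x)\cdot B_n(y)\subseteq B_n(xy).$$
When $X=R$, negation is continuous too, since $-B_n(x)=B_n(-x)$.

Finally, Cantor's theorem [Ca] says that every nonempty countable dense linear order without endpoints is isomorphic to $(\mathbb Q,<)$. To prove it, enumerate both orders and start from the empty matching. Alternately take the first unmatched point on one side, and match it with a point on the other side in the same position relative to the finitely many points already matched. Such a point exists by density and the absence of endpoints. Every point is eventually matched.

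So there is an order isomorphism $h\colon(X,\prec)\to(\mathbb Q,<)$. It preserves intervals and is therefore a homeomorphism. The operations
$$s\oplus t=h\big(h^{-1}(s)+h^{-1}(t)\big),\qquad s\otimes t=h\big(h^{-1}(s)\cdot h^{-1}(t)\big)$$
are continuous on $\mathbb Q$, and $h$ is an isomorphism of $(X,+,\cdot)$ with $(\mathbb Q,\oplus,\otimes)$. Taking $X=M$ gives (a), and taking $X=R$ gives (b). $\qquad\blacksquare$

## 3. Remarks

Nothing in this section is needed for the theorem.

**The standard integers.** The proof uses only that the $q_n$ are positive and cofinal, with $q_n\mid q_{n+1}$ and $3q_n\le q_{n+1}$. For $\mathbb Z$ we may thus take $q_n=3^n$. Write integers in balanced ternary, with digits $d_i\in\{-1,0,1\}$. Then $\prec$ is the usual order after reflecting the digits in the radix point:
$$\sum_i d_i3^i\ \longmapsto\ \sum_i d_i3^{-i-1}.$$
Statement (2) holds because a leading digit $0$ can be either raised or lowered.

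**The binary order.** In binary a leading $0$ can only be raised. The final-digits order $\triangleleft$, as defined in the arXiv version of [EHW], in fact fails to induce the 2-adic topology. In that order the positive even numbers lie below $0$, the odd numbers lie above $0$, and $2^k+1\to0$. But $2^k+2\mathrel{\triangleleft}0\mathrel{\triangleleft}1$ for all $k\ge1$. So $x\mapsto x+1$ is discontinuous at $0$.

The same map is discontinuous in the signed topology used there for (b). In that topology the positive integers form an open set and $-2^k\to0$, yet $1-2^k$ is never positive.

The argument of [EHW] through the unsigned 2-adic topology and Sierpiński's theorem is unaffected.

**Uncountable models.** The purpose of the order in [EHW] is the following corollary, to which Sierpiński's theorem does not apply. Our order supplies it as well.

**Corollary.** *Every model $M$ of $\mathrm I\Sigma_1$, of any cardinality, has a continuous presentation on its own rationals $\mathbb Q^M$ with the order topology.*

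*Proof.* Let $n$ range over the positive elements of $M$, and put $q_n=3^n$. Let $r_n(x)$ be the unique residue of $x$ modulo $3^n$ with $2|r_n(x)|<3^n$. These functions are primitive recursive, and $r_n(x)=x$ for $n\ge x$. So the first disagreement between two residue sequences exists and is found by bounded search. Thus $\prec$ is a $\Delta_1$-definable linear order on $M$.

The argument of Section 2 applies unchanged to show that $\prec$ is dense without endpoints, and that the operations are continuous in its topology. As in [EHW], we now run Cantor's construction inside $M$. Extending a coded finite matching by the least suitable point is a total $\Sigma_1$-definable operation, so $\mathrm I\Sigma_1$ allows it to be iterated along $M$. The union of these matchings is an order isomorphism of $(M,\prec)$ with $\mathbb Q^M$, along which we transport the operations. $\blacksquare$
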